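\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Free boundary minimal surfaces of bounded genus]{Compactness of embedded free boundary minimal surfaces of bounded genus with arbitrarily many boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the compactness theorem of Fraser and Li, for three-manifolds with nonnegative Ricci curvature and strictly convex boundary, to embedded free boundary minimal surfaces of bounded genus with no bound on the number of boundary components. Every limit is a multiple of a smooth free boundary minimal surface, or the ambient boundary with multiplicity one, or a multiplicity one minimal surface which meets the ambient boundary in a set of zero area and whose singular tangent cones are wedges. All three cases occur. We also prove a curvature estimate which depends only on the genus.
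\end{abstract}

\maketitle

\section{Introduction}

The work of Fraser and Schoen \cite{FS} on Steklov eigenvalues has led to many examples of embedded minimal surfaces with free boundary. By a theorem of Karpukhin, Kusner, McGrath and Stern \cite{KKMS}, every compact orientable surface with boundary occurs in the unit ball $B^3$. The basic result on the space of such surfaces is the following counterpart of a theorem of Choi and Schoen \cite{CS}.

\begin{theorem}[Fraser--Li \cite{FL}]\label{FL}
Let $M^3$ be compact, with nonnegative Ricci curvature and nonempty strictly convex boundary. Then the compact properly embedded free boundary minimal surfaces in $M$ with given genus and given number of boundary components form a smoothly compact set.
\end{theorem}

Later compactness theorems \cite{ABCS, ACS, CF, GWZ, Lima} assume a bound on the Morse index or on the Euler characteristic. White's theorem \cite{White} needs only bounds on area and genus, but it is an interior result. On the other hand, the area bound in \cite{FL} depends on the genus alone. This suggests the following question.

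\medskip

\textbf{Question 1}: What remains of Theorem \ref{FL} when the number of boundary components is unbounded?

\medskip

Three kinds of degeneration are known in $B^3$, already in genus zero. The surfaces of Folha, Pacard and Zolotareva \cite{FPZ} converge to a doubled disk. The maximizers of the first Steklov eigenvalue converge to the boundary sphere \cite{GL, KS}; see also \cite{MZ}. The surfaces of Kapouleas and Zou \cite{KZ} desingularize unions of catenoidal annuli and disks which meet in pairs along circles of the sphere; see also \cite{CO}. We show that these are the only kinds of degeneration, in every genus and in every manifold covered by Theorem \ref{FL}.

A \emph{wedge} of angle $\theta\in[0,\pi/2]$ in a half-space is the sum of two half-planes which have a common edge in the boundary plane and make angles $\theta$ and $\pi-\theta$ with it. The extreme cases are the boundary plane and a doubled orthogonal half-plane. We write $|S|$ for the multiplicity one varifold of $S$.

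\begin{theorem}\label{main}
Let $M$ be as in Theorem \ref{FL}, and let $\Sigma_i$ be compact properly embedded free boundary minimal surfaces in $M$ of genus at most $g$. Then a subsequence converges to a varifold $V$, and in the Hausdorff distance to its support $S$, and one of the following holds.
\begin{itemize}
\item[(a)] $S$ is a smooth properly embedded free boundary minimal surface and $V=m|S|$ for an integer $m\ge1$. The convergence is smooth in the interior of $M$ away from at most $g$ points. If $m=1$, it is smooth everywhere, up to the boundary.
\item[(b)] $S=\partial M$ and $V=|S|$.
\item[(c)] $V=|S|$, the set $S\cap\partial M$ has zero area, and $S\setminus\partial M$ is a smooth embedded minimal surface to which $\Sigma_i$ converges locally smoothly. At each point of $S\cap\partial M$, either $S$ is locally a smooth free boundary minimal surface, or every tangent cone is a wedge.
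\end{itemize}
\end{theorem}

Thus limits of fixed topological type are smooth \emph{and} have multiplicity one, while limits of bounded genus are smooth \emph{or} have multiplicity one. By the examples above, each of the two properties can fail. The genus bound cannot be replaced by an area bound: Carlotto, Schulz and Wiygul \cite{CSW} construct surfaces in $B^3$ whose limit has three sheets meeting along the equator.

The proof also gives an a priori estimate. Here $A^\Sigma$ denotes the second fundamental form.

\begin{theorem}\label{curv}
Let $M$ be as in Theorem \ref{FL}. There is $C=C(M,g)$ such that every compact properly embedded free boundary minimal surface $\Sigma\subset M$ of genus at most $g$ contains a set $P$ of at most $g$ points with
\begin{equation}\label{curvest}
\|A^\Sigma\|(x)\,\min\{1,\dist_\Sigma(x,\partial\Sigma),\dist_M(x,P)\}\le C\qquad\text{for all }x\in\Sigma .
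\end{equation}
\end{theorem}

The genus one surfaces of \cite{FPZ} show that $P$ cannot be omitted. The Ricci curvature and the convexity enter only through Lemma \ref{ricci}, which gives connectedness, the area bound and the number of points in $P$. For connected surfaces of bounded area we prove both theorems, with a larger finite set $P$, whenever $\partial M$ is strictly mean convex (Theorems \ref{curvgen} and \ref{maingen}). We do not settle the finer structure in case (c).

\medskip

\textbf{Question 2}: In case (c), is $S\cap\partial M$ always a finite union of arcs?

\medskip

The main difficulty is that the total curvature is unbounded, so the smooth convergence may fail on a large part of $\partial M$. In place of a total curvature bound we use two facts. Three sheets cannot be joined in many places without creating genus. Sheets which are not joined are separated by a stable minimal surface, as in the half-space theorem of Hoffman and Meeks \cite{HM}. Together these facts control the tangent cones and the multiplicity. To separate (b) from (c) we prove a unique continuation theorem. It uses Weiss-type functionals like those of Soave and Terracini \cite{ST}, and the estimates of Fabes and Stroock \cite{FaS} for adjoint solutions.

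Section 2 collects general facts and constructs the stable separating surfaces. Section 3 contains the curvature estimates. In section 4 we study tangent cones and multiplicity at the boundary, and in section 5 we prove unique continuation. The compactness theorem is deduced in section 6.

\section{Minimal surfaces with free boundary}

From now on $M^3$ is compact and $\partial M$ has mean curvature $H>0$ with respect to the inward normal. Let $\cS=\cS(g,\Lambda)$ be the class of compact connected properly embedded free boundary minimal surfaces with area at most $\Lambda$ and genus at most $g$. The last condition means that capping off the boundary gives a closed surface with $\chi\ge2-2g$. Constants may depend on $M,g,\Lambda$, and we pass to subsequences without comment.

Let $h$ be the distance to $\partial M$ and $\pi$ the nearest point projection. Near a point of $\partial M$ we use Fermi coordinates $(x',h)=(x_1,x_2,h)\in\R^3_+=\{h\ge0\}$, and $D_r(y)$ denotes a coordinate disk in $\partial M$. We call the direction $\partial_h$ vertical. The operators $\nabla$ and $\Delta$ are taken along the surface. A varifold is \emph{stationary} if its first variation vanishes on vector fields tangent to $\partial M$.

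We use the following standard facts \cite{Allard, GJ, Simon}. If $V$ is stationary and $q\in\partial M$, then $e^{Cr}\|V\|(B_r(q))/\pi r^2$ is nondecreasing for small Fermi half-balls. We call its limit $\Theta(q)$. If $V$ is also integral, with mass at most $\Lambda$, then at every point $x$ of its support
\begin{equation}\label{ratio}
c(M)r^2\le\|V\|(B_r(x))\le Cr^2 \qquad\text{for small } r.
\end{equation}
If moreover a tangent cone at $q$ is a vertical half-plane of multiplicity one, then $V$ is a smooth free boundary minimal surface near $q$. By \eqref{ratio}, the logarithmic cutoff function which is $1$ on $B_\rho(x)$ and $0$ outside $B_{L\rho}(x)$ has Dirichlet energy at most $C/\log L$.

On a free boundary minimal surface $\Sigma$, for $\varphi$ supported near $\partial M$,
\begin{equation}\label{flux}
\int_{\partial\Sigma}\varphi=-\int_\Sigma\big(\langle\nabla\varphi,\nabla h\rangle+\varphi\Delta h\big),\qquad \Delta h=-H+O(h+|\nabla h|^2).
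\end{equation}
So the area controls the boundary length locally. By Allard's compactness theorem, limits of such surfaces are stationary and integral. The same holds in an open set $U$ for unions of components of $\Sigma\cap U$.

\begin{lemma}\label{ricci}
Let $M$ be as in Theorem \ref{FL}. Every compact properly embedded free boundary minimal surface $\Sigma$ of genus at most $g$ is orientable and lies in $\cS(g,\Lambda)$ for some $\Lambda=\Lambda(M,g)$. Moreover, for Lipschitz functions $\psi$,
\begin{equation}\label{poincare}
\inf_{a\in\R}\int_\Sigma(\psi-a)^2\le C\int_\Sigma|\nabla\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Corollary 2.5, Theorems 2.11 and 3.1, Proposition 3.4]{FL}, the surface is connected and orientable, its first Steklov eigenvalue is at least $c(M)>0$, and its boundary length is at most $C(M,g)$. By \cite[Lemma 2.2]{FL}, every compact minimal surface in $M$ has area at most $C(M)$ times its boundary length. This gives the area bound. Applied to the sets $\{\psi^2>t\}$, it also gives
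\[
\int_\Sigma\psi^2\le C\int_{\partial\Sigma}\psi^2+C\int_\Sigma|\psi||\nabla\psi| .
\]
If $\int_{\partial\Sigma}\psi=0$, the eigenvalue bound now yields \eqref{poincare}.
\end{proof}

A \emph{book} is a finite sum of half-planes in $\R^3_+$, its \emph{wings}, whose common edge is a line in $\{h=0\}$, its \emph{spine}. Wings are counted with multiplicity and may be horizontal. A book whose wings have angles $\theta_j\in[0,\pi]$ is stationary exactly when $\sum\cos\theta_j=0$. So a stationary book with one wing is a vertical half-plane, and one with two wings is a wedge. By the constancy theorem, a stationary integral varifold in a convex set which is bounded above by a book is itself a book there.

In the next two lemmas, $U_k\subset\R^3_+$ are bounded, convex, relatively open sets converging to such a set $U$. They carry metrics in Fermi form which converge smoothly to the Euclidean metric. We are given disjoint, connected, properly embedded minimal surfaces $Y_k,Y_k'\subset U_k$ with free boundary on $\{h=0\}$ and uniformly bounded area.

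\begin{lemma}\label{separator}
There are properly embedded free boundary minimal surfaces $T_k\subset U_k$, with uniformly bounded area and locally uniformly bounded curvature, which meet every path from $Y_k$ to $Y_k'$. Each component of $T_k$ is either disjoint from $Y_k\cup Y_k'$ or equal to one of these surfaces.
\end{lemma}

\begin{proof}
We omit $k$. Each of $Y,Y'$ divides $U$ in two. Let $E_1$ be the side of $Y$ not containing $Y'$, and $E_2$ the side of $Y'$ not containing $Y$. Let $E$ minimize the perimeter in $U\cap\{h>0\}$ subject to $E_1\subset E\subset U\setminus E_2$.

Near each of its points, $Y$ is a leaf of a foliation by free boundary minimal surfaces \cite[Section 3]{ACS}. The unit normal of the foliation is a calibration, so $E_1$ minimizes perimeter in small balls. Hence replacing a local competitor $F$ for $E$ by $F\cup E_1$ does not increase its perimeter. The same applies to $E_2$, so $E$ minimizes perimeter in small balls without constraint. Its boundary $T$ is therefore a smooth free boundary minimal surface \cite{Gruter}, and $\Area(T)\le\Area(Y)$. The last assertion follows from the maximum principle.

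Each component of $T$ can be varied freely to at least one side, so $T$ is two-sided and stable. The curvature bound is the estimate for stable free boundary surfaces \cite{GLZ}. It is uniform in $k$, since otherwise a blow-up, reflected if it has boundary, would be a complete nonflat two-sided stable minimal surface in $\R^3$.
\end{proof}

Suppose that points of $T_k$ converge to $z\in U\cap\{h=0\}$, and consider the sheets $\Gamma_k\subset T_k$ through these points in a small fixed neighborhood of $z$. There are two possibilities.
\begin{itemize}
\item The intrinsic distance from the points to $\partial T_k$ tends to zero. Then the $\Gamma_k$ are half-disks converging smoothly to a surface with vertical tangent plane at $z$. We call such sheets \emph{upright}.
\item This distance is bounded below. Then, by the maximum principle, the $\Gamma_k$ are graphs of positive functions over a horizontal disk which converge to zero. We call such sheets \emph{level}.
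\end{itemize}

\begin{lemma}\label{frankel}
Suppose $Y_k$ and $Y_k'$ converge to nonzero books whose spines contain a point $z\in U$, and the first book is a multiple of a wedge of angle $\theta<\pi/2$. Then both books are horizontal. Moreover, there are points $a_k\to z$ of $Y_k\cup Y_k'$ whose intrinsic distance from the free boundary is bounded below.
\end{lemma}

\begin{proof}
Suppose there are upright sheets $\Gamma_k\to\Gamma$ at $z$. They divide a small half-ball in two, and $Y_k$ does not cross them. The parts of $Y_k$ on the two sides converge to stationary books, which must be multiples of the wedge since $\cos\theta\ne0$. So the wedge lies on one side of $\Gamma$. This is impossible because $T_z\Gamma$ is vertical.

Choose $a_k\in Y_k$ and $a_k'\in Y_k'$ converging to $z$. Join them by going vertically down to $\{h=0\}$, along a segment in that plane, and vertically up. This path meets $T_k$, necessarily in a level sheet $\Gamma_k$, and hence on one of its vertical parts. So one of the two points lies on or above $\Gamma_k$, which separates it from the free boundary near $z$.

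Finally, the part of $Y_k$ or $Y_k'$ above $\Gamma_k$ has no boundary. Its limit is a book which is stationary for all vector fields, so $\sum\sin\theta_j=0$ for this book. It contains every non-horizontal wing of the original limit, so there are none.
\end{proof}

\section{Curvature Estimates}

We first show that, away from a bounded number of points, small loops bound small domains.

\begin{lemma}\label{pieces}
There is $a_0=a_0(M)>0$ with the following property. Fix $n$. Let $\Omega_i$ be connected open subsets of $\Sigma_i\in\cS$ whose frontiers in $\Sigma_i$ are covered by $n$ sets of diameter $o(\diam\Omega_i)$. Then $\liminf\diam\Omega_i>0$ and $\liminf\Area(\Omega_i)\ge a_0$. Diameters are measured in $M$.
\end{lemma}

\begin{proof}
If $\diam\Omega_i\to0$, dilate so that the diameter is one. In either case, being connected, $\Omega_i$ has a point at a definite distance from its frontier. So it converges to a nonzero integral varifold which is stationary away from $n$ points. By the upper bound in \eqref{ratio}, the limit is stationary across these points. In the dilated case it has compact support in $\R^3$ or $\R^3_+$, and testing with the position vector gives a contradiction. In the other case its mass is at least $a_0$ by \eqref{ratio}.
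\end{proof}

Hence there are $r_0,K>0$ with the following properties. Every $\Sigma\in\cS$ has diameter greater than $r_0$. If a domain $\Omega\subset\Sigma$ has frontier $\gamma$ and $\diam\Omega\le r_0$, then
\begin{equation}\label{K}
\diam\Omega\le K\diam\gamma .
\end{equation}
We call a simple closed curve $\gamma\subset\Sigma\setminus\partial\Sigma$ \emph{trivial} if it is the frontier of such a domain. The domain may contain any number of components of $\partial\Sigma$.

\begin{proposition}\label{necks}
There are $N$ and $\epsilon>0$ such that every $\Sigma\in\cS$ contains a set $P$ of at most $N$ points for which every simple closed curve with $\diam\gamma\le\epsilon\min\{1,\dist(\gamma,P)\}$ is trivial. If $M$ is as in Theorem \ref{FL}, one can take $N=g$.
\end{proposition}

\begin{proof}
Let $N=2g+\lceil\Lambda/a_0\rceil$, or $N=g$ in the second case, and let $n=N+1$. Suppose the assertion fails for a sequence $\epsilon\to0$. On the corresponding surface $\Sigma$, choose successively nontrivial curves $\gamma_1,\dots,\gamma_n$ and points $p_j\in\gamma_j$ with
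\[
\diam\gamma_j\le\epsilon\min\{1,\dist(\gamma_j,\{p_1,\dots,p_{j-1}\})\}.
\]
At each step let $\diam\gamma_j$ be at most twice the infimum over all admissible choices, which is positive. Then $\diam\gamma_l\le2\diam\gamma_j$ for $l<j$. So the distance between any two of the curves is at least $(\frac1{2\epsilon}-1)$ times the diameter of either.

Let $\Omega$ be a component of $\Sigma\setminus\bigcup\gamma_j$. If its frontier contains at least two curves, they all have diameter $o(\diam\Omega)$. If it is a single curve, the same is true because nontriviality gives $\diam\Omega>r_0$. By Lemma \ref{pieces}, every component has area at least $a_0-o(1)$. There are at least $n+1-2g$ components, which contradicts the area bound.

In the second case $\Sigma$ is orientable, so there are at least $n+1-g=2$ components. As in \cite{CS, FL}, multiply the characteristic function of one of them by logarithmic cutoffs which vanish near the curves and equal $1$ at distance $\sqrt\epsilon$ from them. The resulting function has energy $o(1)$, contradicting \eqref{poincare}.
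\end{proof}

For each $\Sigma\in\cS$ we fix such a set $P$. Together with Lemma \ref{ricci}, the next result proves Theorem \ref{curv}.

\begin{theorem}\label{curvgen}
The estimate \eqref{curvest} holds for all $\Sigma\in\cS$, with $C=C(M,g,\Lambda)$.
\end{theorem}

\begin{proof}
Otherwise, choose $x_i\in\Sigma_i$ maximizing the left side of \eqref{curvest}, with maxima tending to infinity, and dilate by $\|A^{\Sigma_i}\|(x_i)$. The intrinsic balls about $x_i$ converge to a complete connected nonflat minimal surface $\Sigma_\infty\subset\R^3$ without boundary and with bounded curvature. By \eqref{ratio} and the maximum principle, $\Sigma_\infty$ is properly embedded with quadratic area growth. In particular it is two-sided, so the sheet of $\Sigma_i$ through $x_i$ is a graph over larger and larger compact parts of it.

A simple closed curve in $\Sigma_\infty$ lifts to a curve in this graph, which is trivial for large $i$ by Proposition \ref{necks}. By \eqref{K} the domain it bounds stays in a fixed ball, and hence in the graph. So every simple closed curve in $\Sigma_\infty$ bounds a compact domain, and $\Sigma_\infty$ is simply connected. The Gauss--Bonnet formula for geodesic disks and the area growth show that its total curvature is finite. It has one embedded end, so it is a plane. This is a contradiction.
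\end{proof}

The next lemma describes a surface which lies close to $\partial M$.

\begin{lemma}\label{sheets}
For each $\eta\in(0,\frac12)$ there are $C_\eta,\delta_\eta>0$ such that the following holds. Let $\Sigma\in\cS$ and $r\le\delta\le\delta_\eta$. Suppose that $\Sigma'=\Sigma\cap(D_{3r}\times[0,r))$ lies in $\{h\le\delta r\}$ and has distance at least $r$ from $P$. Then there are an integer $n\ge0$ and finitely many disjoint closed disks $B_j\subset\partial M$, of radii $\rho_j$, such that:
\begin{itemize}
\item[(i)] over $D_r\setminus\bigcup B_j$, the surface $\Sigma'$ consists of $n$ graphs on which $|\nabla h|\le\eta$;
\item[(ii)] the part of $\Sigma'$ over $B_j$ has area at most $C\rho_j^2$;
\item[(iii)] $\sum\rho_j\le C_\eta\delta r$ and $\sum\rho_j^2\le\eta\int_{\Sigma'\cap\pi^{-1}(D_{2r})}|\nabla h|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the length measure of $\partial\Sigma$. We claim there is $R=R(\eta)$ such that
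\[
\mu\big(D_{Rh(x)}(\pi(x))\big)\ge h(x)/R
\]
whenever $x\in\Sigma$, $|\nabla h|(x)\ge\eta$ and $0<Rh(x)\le\min\{1,\dist(x,P)\}$. If not, let $R\to\infty$ and dilate by $1/h(x)$. The boundary length tends to zero locally, so the limit in $\R^3_+$ is stationary for all vector fields. Testing with $\varphi^2(1+h)^{-1}\partial_h$ gives
\[
\int\varphi^2|\nabla\log(1+h)|^2\le4\int|\nabla\varphi|^2 .
\]
Logarithmic cutoffs now show that the limit is horizontal. The convergence near $x$ is smooth by Theorem \ref{curvgen}, which contradicts $|\nabla h|(x)\ge\eta$.

Consider the compact set of points of $\overline D_{3r/2}$ over which $\Sigma'$ has a point with $|\nabla h|\ge\eta$. Each of them is the center of a disk of radius $\rho\le R\delta r$ and $\mu$-measure at least $\rho/R^2$. For points of $\partial\Sigma$ this is obvious. Choose finitely many disjoint such disks whose triples cover the set. Starting from the closed triples, repeatedly replace two intersecting disks by a disk containing both whose radius is the sum of the radii, as in \cite{Sandier}. We end with disjoint disks $B_j$ satisfying
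\[
\rho_j\le3R^2\mu(B_j).
\]

Using \eqref{flux} with the function $h\varphi^2$ gives $\int|\nabla h|^2\le C\delta^2r^2$ over $D_{5r/2}$. Using it with a cutoff function then gives $\mu(D_{2r})\le C\delta r$. This proves the first inequality in (iii). Outside the interiors of the $B_j$, the projection of $\Sigma'$ is a covering of $D_{3r/2}$, with sheets ordered by height. As the disks are small and disjoint, the number $n$ of sheets is constant over $D_{5r/4}$, and $n\le C$ by \eqref{ratio}. This proves (i).

Discard the disks which miss $D_r$. The horizontal position vector from the center of $B_j$ is tangent to $\partial M$ and has divergence at least $\frac12$ on every plane. The divergence theorem gives (ii).

Finally, let $\varphi_j$ be the logarithmic cutoff between the balls of radii $\rho_j$ and $L\rho_j$ about the center of $B_j$, and let $\varphi=\max_j\rho_j\varphi_j$. By \eqref{flux},
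\[
\sum\rho_j^2\le3R^2\int\varphi\,d\mu\le C_\eta\Big(\frac{\sum\rho_j^2}{\log L}\Big)^{1/2}\Big(\int_{\{\varphi>0\}}|\nabla h|^2\Big)^{1/2}+C_\eta L^2\sum\rho_j^3 .
\]
Choosing $L$ large and then $\delta_\eta$ small completes the proof of (iii).
\end{proof}

\section{Tangent Cones at the Boundary}

Fix a sequence $\Sigma_i\in\cS$ converging to a varifold $V$ with support $S$. By \eqref{ratio}, $\Sigma_i\to S$ in the Hausdorff distance, so $S$ is connected. We may assume that the finite sets of Proposition \ref{necks} converge to a set, again called $P$, of at most $N$ points.

White's theorem \cite{White} states that a limit of properly embedded minimal surfaces with locally bounded area and genus in an open $3$-manifold is a smooth embedded minimal surface with locally constant multiplicity. This applies to $S\setminus\partial M$. By Theorem \ref{curvgen}, the convergence is smooth away from $\partial M\cup P$, and $\|A^S\|\le C/h$ near $\partial M$.

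Let $p\in S\cap\partial M$, and let $\mathbf C$ be the tangent cone at $p$ along scales $r_k\to0$. If $i(k)$ grows fast enough, the dilations $\tilde\Sigma_k$ of $\Sigma_{i(k)}$ by $1/r_k$ also converge to $\mathbf C$, and their exceptional points leave every compact subset of $\R^3_+\setminus\{0\}$. We are always free to increase $i(k)$.

In $\{h>0\}$ the convergence is smooth. So the link of $\mathbf C$ in the open hemisphere consists of disjoint great semicircles, and disjointness forces them to have the same endpoints. Applying the constancy theorem in $\{h=0\}$, we see that $\mathbf C$ is a book. We take its spine to be the $x_1$-axis.

\begin{lemma}\label{box}
There are boxes $U_k\to U$, with $U$ meeting the spine, in which $\mathbf C$ is the sum of the limits of finitely many components of $\tilde\Sigma_k\cap U_k$, each limit having one or two wings.
\end{lemma}

\begin{proof}
Let $w$ be the number of wings. Away from the spine, $\tilde\Sigma_k$ has one graphical sheet for each non-horizontal wing. By Lemma \ref{sheets}, the same is true for the horizontal wings, outside disks whose radii have sum $o(1)$ and over which the area is $o(1)$.

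Choose $y_k\in[1,2]$ so that the segments $[1,2]\times\{\pm y_k\}$ miss these disks. Consider the box $(1,2)\times(-y_k,y_k)\times[0,L)$, with $L$ so large that only vertical wings meet its top. Then $\tilde\Sigma_k$ meets the top and the walls $x_2=\pm y_k$ in $w$ disjoint arcs, each a graph over $1\le x_1\le2$.

Divide the box by planes $x_1=\text{const}$ into $(4g+2)\binom w3+1$ equal open boxes. Suppose that each of them contains a component adjacent to three of the arcs. Then the same three arcs are joined in $n=4g+3$ different boxes, so the complete bipartite graph $K_{3,n}$ embeds in $\Sigma_{i(k)}$. Euler's formula gives $3n\le2(n+3)-2(2-2g)$, that is, $n\le4g+2$. This is a contradiction.

So in one box $U_k$ every component is adjacent to at most two arcs. Each sheet is joined within $U_k$ to its own arc; for a horizontal wing, lift a segment orthogonal to the spine which misses the disks. Hence the number of wings in the limit of a component is the number of arcs adjacent to it.
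\end{proof}

\begin{proposition}\label{cones}
Every tangent cone at $p$ is a wedge, a multiple of a vertical half-plane, or a multiple of the plane $\{h=0\}$.
\end{proposition}

\begin{proof}
We may assume that $\mathbf C$ has at least three wings, not all horizontal. Lemma \ref{box} gives at least two components, each converging to a wedge or to a vertical half-plane. If one limit were a wedge of angle less than $\pi/2$, Lemma \ref{frankel} would show that all the limits are horizontal. So all wings are vertical.
\end{proof}

\begin{proposition}\label{flat}
If every tangent cone at $p$ is the plane $\{h=0\}$ with multiplicity $m$, then $m=1$.
\end{proposition}

\begin{proof}
Suppose $m\ge2$. We claim there is $c>0$ with the following property. For each $y\in\partial M$ with $0<r=|y|<c$ and for infinitely many $i$, the highest points of $\Sigma_i$ in $D_{cr}(y)\times[0,r)$ form a smooth graph over $D_{cr}(y)$ of slope at most $1$.

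If not, choose counterexamples $y_k$ for $c=1/k$ and blow up at the scales $|y_k|$. The dilated points converge to some $z$ with $|z|=1$. Choose circles $\partial D_{\rho_k}(z)$ which miss the disks of Lemma \ref{sheets}, with $\rho_k$ converging to a small positive number. Over such a circle $\tilde\Sigma_k$ consists of $m$ closed curves. They are trivial by Proposition \ref{necks}.

The function $|x'-z|^2$ is strictly subharmonic on $\tilde\Sigma_k$ near $z$ and has zero normal derivative on the free boundary. By \eqref{K} and the maximum principle, the domain bounded by each curve lies in the open cylinder $U_k=D_{\rho_k}(z)\times[0,1)$. So these domains are distinct components of $\tilde\Sigma_k\cap U_k$, and each converges to the plane.

Lemma \ref{frankel} gives points $a_k\to z$ at a definite intrinsic distance from $\partial\tilde\Sigma_k$. By Theorem \ref{curvgen}, the sheet through $a_k$ is a graph over a fixed disk about $z$. This graph separates everything above it from the free boundary. So Theorem \ref{curvgen} also shows that, over a smaller disk, all sheets above it are graphs of small slope. This proves the claim.

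Letting $i\to\infty$, we find that the highest points of $S$ near $p$ form a minimal graph $h=u(x')$ over a punctured disk, with bounded slope and $0\le u=o(|x'|)$. A point has zero capacity, so $u$ is a smooth solution across the origin. Its graph touches $\partial M$ from the inside, which contradicts $H>0$.
\end{proof}

\begin{proposition}\label{full}
Suppose that $\Theta(p)\le m/2$ and that $p$ is a limit of interior points of multiplicity at least $m$. Then near $p$ the set $S$ is a smooth free boundary minimal surface and $V=m|S|$.
\end{proposition}

\begin{proof}
Call an interior point \emph{full} if its multiplicity is at least $m$. For $q\in\partial M$, call $(q,s)$ \emph{marked} if a full point lies within $s/10$ of the point at height $s$ over $q$.

Let $(q_k,s_k)\to(p,0)$ be marked, and dilate $V$ about $q_k$ by $1/s_k$. By monotonicity, the limit has area ratios about the origin at most $\Theta(p)$. Adding its mirror image gives a stationary varifold in $\R^3$ whose density is at most $m$ at infinity and at least $m$ at a smooth point with $h>0$. It is therefore a cone about that point, hence a plane of multiplicity $m$. By symmetry this plane is vertical. The convergence is smooth in $\{h>0\}$, and the sheet containing the full point accounts for all the multiplicity. So it is the only sheet, and its multiplicity is exactly $m$.

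It follows that there is $r_1>0$ with this property. Let $(q,s)$ be marked, with $|q|,s\le r_1$. Let $y\in S$ and $s'\in[s/2,2s]$ satisfy $|\pi(y)-q|\le s$ and $h(y)\le s'$. Then $(\pi(y),s')$ is marked, and $y$ has multiplicity $m$ if $h(y)=s'$.

Take a full point $z$ very close to $p$. Starting from $(\pi(z),h(z))$ and increasing the scale, we find that $(\pi(z),r_1)$ is marked. Hence $(\pi(y),r_1)$ is marked for all $y\in S$ near $p$. Now decrease the scale. If $h(y)>0$, we find that $y$ has multiplicity $m$. If $h(y)=0$, every tangent cone at $y$ is a vertical half-plane of multiplicity $m$. In particular $V$ has no mass on $\partial M$ near $p$. Thus $V/m=|S|$ is stationary near $p$, and the regularity theorem of \cite{GJ} applies to it.
\end{proof}

\begin{proposition}\label{vertical}
If every tangent cone at $p$ is a vertical half-plane of multiplicity $m\ge3$, then $p$ is a limit of interior points of multiplicity $m$.
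\end{proposition}

\begin{proof}
Choose vertical half-planes $\Pi_r$ through the origin such that the distance between $m|\Pi_r|$ and the dilation of $V$ by $1/r$ tends to zero. Consider the segment of length $r$ centered at $(0,0,r)$ and orthogonal to $\Pi_r$. Let $W(r)=o(r)$ be the diameter of its intersection with $S$. If $W(r)=0$ for arbitrarily small $r$, we are done. Otherwise choose $r_k\to0$ with
\begin{equation}\label{record}
\frac{W(r_k)}{r_k}\ge\Big(1-\frac1k\Big)\sup_{r\le r_k}\frac{W(r)}r>0,
\end{equation}
and let the tangent cone along $r_k$ be $m|\Pi|$, where $\Pi=\{x_2=0\}$.

Over compact subsets of $\Pi\cap\{h>0\}$, the dilations of $S$ consist of graphs. Let $w_k(x_1,h)>0$ be the difference of the two extreme graphs and let $\tau_k=w_k(0,1)$. By the Harnack inequality, $w_k/\tau_k$ converges to a positive harmonic function $w$, and $W(tr_k)/W(r_k)\to w(0,t)$. So $w(0,1)=1$, and \eqref{record} gives $w(0,t)\le t$ for $t\le1$. The Herglotz representation gives
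\[
\frac{w(0,t)}t=c+\int_\R\frac{d\alpha(s)}{s^2+t^2}
\]
for a nonnegative measure $\alpha$. Hence $\alpha=0$ and $w=h$. Increasing $i(k)$, we may assume that the extreme sheets $u_k^-<u_k^+$ of $\tilde\Sigma_k$ also satisfy $(u_k^+-u_k^-)/\tau_k\to h$.

Since $m\ge3$, Lemma \ref{box} gives at least two components. Choose two of them, $Y_k$ and $Y_k'$, whose union contains both extreme sheets. Let $T_k$ be given by Lemma \ref{separator}, and fix a small half-disk $D\subset\Pi\cap U$ centered on the spine. The surfaces $T_k$ are embedded, have bounded area and curvature, and approach every point of $\Pi\cap U$. So near $D$ they consist of graphs over $D$ converging smoothly to zero. One of these graphs, $x_2=t_k(x_1,h)$, lies between a sheet of $Y_k$ and a sheet of $Y'_k$. Thus $u_k^-\le t_k\le u_k^+$ on compact subsets of $D\cap\{h>0\}$.

Let $f=x_2-t_k(x_1,h)$. The free boundary condition for $T_k$ gives $\partial_hf=0$ on $\{h=0\}$. Near $D$, the function $f$ does not change sign on any component of $Y_k\cup Y_k'$. The trace of the Hessian of $f$ on a plane is a uniformly Lipschitz function of the plane and its base point. It vanishes on the tangent planes of the minimal surface $\{f=0\}$. Hence on $Y_k\cup Y_k'$,
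\[
|\Delta f|\le C(|f|+|\nabla f|).
\]
Multiply by $\varphi^2/(|f|+\varepsilon)$, where $\varphi$ is a fixed cutoff function equal to $1$ near the center of $D$, and integrate by parts. There is no boundary term, and we get
\begin{equation}\label{log}
\int_{Y_k\cup Y_k'}\varphi^2|\nabla\log(|f|+\varepsilon)|^2\le C
\end{equation}
uniformly in $k$ and $\varepsilon>0$.

The functions $|u_k^\pm-t_k|/\tau_k$ converge locally smoothly to nonnegative harmonic functions with sum $h$. One of them, $\Phi$, satisfies $0<\Phi\le h$. By \eqref{log}, $\log\Phi$ has finite energy near the center of $D$. This is impossible, since $\log\Phi\to-\infty$ along every vertical segment.
\end{proof}

\section{Unique Continuation Theorem}

The purpose of this section is to prove the following result.

\begin{theorem}\label{uc}
Suppose $\Theta\le1$ on $\partial M$ and $\|V\|(\partial M)>0$. Then $S$ is a component of $\partial M$ and $V=|S|$.
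\end{theorem}

Call $p\in(S\cap\partial M)\setminus P$ \emph{flat} if its only tangent cone is the plane $\{h=0\}$ with multiplicity one. Fix a flat point $p$ and restrict $V$ to a small cylinder about it, in which $h=o(|x'|)$ on $S$. Write the unit normal as $\nu'+\nu_3\partial_h$ with $\nu'$ horizontal, so that $|\nu'|=|\nabla h|$. Let $da$ be the area measure of $\partial M$, and put
\begin{gather*}
\lambda=\pi_\#\big((|\nabla h|^2+h)\|V\|\big),\qquad
\xi_n=\pi_\#\big((1-\tfrac12|\nabla h|^2+Hh)\|V\|\big)-n\,da,\\
E(r)=\lambda(D_r)+r^{-2}\int_{\pi^{-1}(D_r)}h^2\,d\|V\| .
\end{gather*}
Unless $S\subset\partial M$ near $p$, we have $E(r)>0$ for all $r$.

The Jacobian of $\pi$ along a surface is $1-\frac12|\nabla h|^2+Hh+O(|\nabla h|^4+h^2)$. Apply Lemma \ref{sheets} and the area formula to $\Sigma_i$, and let $i\to\infty$. We find that for each $\eta>0$ there is $\delta>0$ with the following property: if $s\le\delta$ and $h\le\delta s$ on the part of $S$ over $D_{4s}(y)$, then
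\begin{equation}\label{xi}
|\xi_n|(D_s(y))\le\eta\,\lambda(D_{3s}(y))\qquad\text{for some integer }n .
\end{equation}

Let $\varphi$ be a function and $X$ a vector field on $\partial M$, supported in $D_r$ and extended independently of $h$. The first variation along $h\varphi\,\partial_h$ gives
\begin{equation}\label{outer}
\int\big(\varphi(|\nabla h|^2-Hh)-h\nu_3\,d\varphi(\nu')\big)\,d\|V\|=O\Big(r\int|\varphi|\,d\lambda\Big).
\end{equation}
Let $\dv X$ be the divergence on $\partial M$ and $DX$ the coordinate derivative. The divergence of $X$ along $V$ equals $\dv X-DX(\nu',\nu')$, up to an error bounded by $C(|X|+r|DX|)(|\nabla h|^2+h)$. Since $\int\dv X\,da=0$, for every $n$ we obtain
\begin{multline}\label{inner}
\int\big(DX(\nu',\nu')+(Hh-\tfrac12|\nabla h|^2)\dv X\big)\,d\|V\|\\
=\int\dv X\,d\xi_n+O\Big(\int(|X|+r|DX|)\,d\lambda\Big).
\end{multline}

\begin{lemma}\label{doubling}
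If $E(r)>0$ for all $r$, then $\liminf_{r\to0}E(3r/2)/E(r)<\infty$.
\end{lemma}

\begin{proof}
Suppose not. Then $E$ vanishes to infinite order, and by \eqref{ratio} so does the supremum of $h$ over $D_r$. So $\lambda(r):=\lambda(D_r)$ is comparable to $E(r)$, and $\lambda(3r/2)/\lambda(r)\to\infty$.

There are arbitrarily small $t$ such that
\begin{equation}\label{borel}
\lambda(t+5s)\le2\lambda(t),\qquad\text{where } s=\lambda(t)^{1/7}.
\end{equation}
Otherwise start from a small $t_0$ and let $t_{j+1}=t_j+5\lambda(t_j)^{1/7}$. The steps grow geometrically. At the first $j$ with $t_j\ge2t_0$ we get $t_0\le C\lambda(2t_0)^{1/7}$, which contradicts the infinite order of vanishing.

Let $t\to0$ satisfy \eqref{borel}. By \eqref{ratio}, $h\min\{h,s\}^2\le Cs^7$ on the part of $S$ over $D_{t+4s}$, so $h\le Cs^{7/3}$ there. Put
\[
r=t+s,\qquad w=(r^2-|x'|^2)_+,\qquad J=\int w^6\,d\lambda .
\]
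Since $w\ge rs$ on $D_t$, \eqref{borel} gives $\int_{D_{r+2s}}(w+rs)^6\,d\lambda\le CJ$.

Apply \eqref{xi} to disks of radius $s/2$ which cover $D_r$ with bounded overlap. The integer $n$ is determined by the area ratio, so it is the same for all of them. Thus $\int w^6\,d|\xi_n|=o(J)$. Also,
\[
\int rw^5h|\nabla h|\,d\|V\|\le Cs^{7/6}\int rw^5\,d\lambda\le Cs^{1/6}J=o(J).
\]

Let $\psi=w^8$, and let $\Delta_0$ be the Euclidean Laplacian in $x'$. Use \eqref{inner} with $X=D\psi$, and \eqref{outer} with $\varphi=\Delta_0\psi$ and with $\varphi=w^6$. Since $H>0$, we get
\[
\int\big(D^2\psi(\nu',\nu')+\tfrac12|\nu'|^2\Delta_0\psi\big)\,d\|V\|=o(r^2J),\qquad J\le C\int w^6|\nu'|^2\,d\|V\| .
\]
The first integrand is at least $(112|x'|^2-32w)w^6|\nu'|^2$, and $112|x'|^2-32w\ge4r^2$ for $|x'|\ge r/2$. Therefore $J\le Cr^{12}\lambda(r/2)$. This implies $\lambda(3r/4)\le C\lambda(r/2)$, a contradiction.
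\end{proof}

Let $r_k\to0$ with $E(3r_k/2)/E(r_k)$ bounded. Multiply $\|V\|/E(r_k)$ by each of
\[
h^2/r_k^2,\qquad -h\nu_3\nu'/r_k,\qquad \nu'\otimes\nu',\qquad Hh,
\]
and push forward by $\pi/r_k$. We obtain limit measures $\sigma,v,G,\omega$ on $D_{3/2}$, not all zero on $\overline D_1$. The measure $\omega$ and the matrix $\left(\begin{smallmatrix}\sigma&v^T\\ v&G\end{smallmatrix}\right)$ are nonnegative. With $e=\tr G$,
\begin{equation}\label{system}
D\sigma=2v,\qquad \dv v=e-\omega,\qquad \dv\big(G+(\omega-\tfrac12e)I\big)=0 .
\end{equation}
The first equation comes from the first variation along $h^2X$, and the second from \eqref{outer}. The third follows from \eqref{inner} and \eqref{xi}, where $n=1$ because $p$ is flat.

\begin{lemma}\label{weiss}
The measures $\sigma,v,G,\omega$ cannot all vanish on a nonempty open set.
\end{lemma}

\begin{proof}
It suffices to show that if they vanish near the center of a disk in $D_{3/2}$, then they vanish on that disk. Mollification preserves \eqref{system} and the positivity conditions, so we may assume that they are smooth. For concentric disks $D_r$ with outward normal $\mathbf n$, put
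\[
a(r)=\frac1r\int_{\partial D_r}\sigma,\qquad b(r)=\int_{D_r}(e-\omega)=\int_{\partial D_r}v\cdot\mathbf n,\qquad c(r)=\int_{D_r}\omega .
\]
The first equation in \eqref{system} gives $ra'=2b$. The third, paired with the position vector, gives $r(b-c)'=2r\int_{\partial D_r}G(\mathbf n,\mathbf n)-4c$. So for $\beta\ge2$,
\[
r^{2\beta+1}\frac{d}{dr}\,\frac{b-c-\beta a}{r^{2\beta}}
=2r\int_{\partial D_r}\Big(G(\mathbf n,\mathbf n)-\frac{2\beta}rv\cdot\mathbf n+\frac{\beta^2}{r^2}\sigma\Big)+(2\beta-4)c\ \ge0 .
\]
Hence $b-c\ge\beta a$ for all $\beta\ge2$, and so $a=0$. Then $b=0$ and $c\le0$. It follows that all four measures vanish.
\end{proof}

\begin{lemma}\label{ae}
Suppose $\Theta\le1$ on $\partial M$. Then for $\|V\|$-almost every $p\in\partial M$ we have $S\subset\partial M$ near $p$.
\end{lemma}

\begin{proof}
Almost every such $p$ is flat and satisfies $\|V\|(B_r(p)\setminus\partial M)=o(r^2)$. Call a point with these properties \emph{bad} if $E(r)>0$ for all $r$. We must show that the bad points form a null set.

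Consider a limit as above at a bad point. Apply the Michael--Simon inequality \cite[\S18]{Simon} on $S\setminus\partial M$ to $\varphi\,(h-\varepsilon)_+$, where $\varphi$ is a cutoff function in $D_{3r/2}$, and let $\varepsilon\to0$. This gives
\[
\int\varphi^2h^2\le C\Big(\int|\nabla(\varphi h)|\Big)^2\le o(r^2)E(3r/2).
\]
So $\sigma=0$, $v=0$ and $e=\omega$. The matrix $G+\frac12eI$ is then divergence free and lies between $\frac12\omega I$ and $\frac32\omega I$.

Fabes and Stroock \cite[Section 2]{FaS} prove that a nonnegative solution of a uniformly elliptic equation $\partial_i\partial_j(a^{ij}\omega)=0$ in a planar domain satisfies
\[
\int_{D}\omega\le C\int_{\frac12D}\omega,\qquad
\Big(\frac1{|D|}\int_D\omega^2\Big)^{1/2}\le\frac C{|D|}\int_D\omega
\]
on disks $D$ whose doubles lie in the domain. The constant depends only on the ellipticity. After mollifying our matrix and adding a small multiple of $I$, this applies with a universal constant. So $\omega$ is a function satisfying both inequalities.

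In particular $\omega(D_1)\le C_1\omega(D_{2/3})$ with $C_1$ universal. By compactness, for each $C$ and all small $r$, the bound $E(3r/2)\le CE(r)$ implies $E(r)\le2C_1E(2r/3)$. Starting from Lemma \ref{doubling} and iterating, we see that $E(3r/2)/E(r)$ is bounded as $r\to0$.

Hence along any sequence of scales we obtain a nonzero limit $\omega$ defined on the whole plane. By the reverse H\"older inequality it is an $A_\infty$ weight with universal constants \cite[Section 7.3]{Grafakos}. Thus, for every square $Q$,
\begin{equation}\label{Ainfty}
\frac1{|Q|}\int_Q\log\omega\ \ge\ \log\Big(\frac1{|Q|}\int_Q\omega\Big)-C_0
\end{equation}
with $C_0$ universal. Since $\omega\ne0$, we also have $E(r)\le C\int_{\pi^{-1}(D_r)}h\le Cr^2E(r)^{1/2}$ for small $r$. Therefore
\begin{equation}\label{quartic}
E(r)\le Cr^4 .
\end{equation}

Now fix a square in an isothermal chart of $\partial M$ and an integer $n>C_0+1$. Subdivide repeatedly, each square into $4^n$ equal children. For a square $Q$ of side $\ell$ put
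\[
F(Q)=\log\Big(\ell^{-2}\int_{Q\times[0,\ell)}h\,d\|V\|\Big).
\]
Call $Q$ \emph{good} if the differences $F(Q')-F(Q)$, over its children $Q'$, are bounded in absolute value by $C(n)$ and have mean at least $-C_0-1$. Let $Q_j(p)$ be the square of generation $j$ containing $p$. By the doubling property of $\omega$, \eqref{Ainfty} and Jensen's inequality, we can choose $C(n)$ so that, for every bad $p$, the square $Q_j(p)$ is good for all large $j$.

On each good square of generation $j$, take the function $F(Q_{j+1}(\cdot))-F(Q_j(\cdot))$ minus its mean. On the other squares take zero. These are uniformly bounded martingale differences for Lebesgue measure. By the strong law of large numbers, almost every bad $p$ satisfies
\[
F(Q_j(p))\ge-(C_0+1)j-o(j).
\]
On the other hand, \eqref{quartic} gives $F(Q_j(p))\le C-2nj\log2$ at every bad point. These bounds are incompatible, so the bad points form a null set.
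\end{proof}

\begin{proof}[Proof of Theorem \ref{uc}]
Let $\mathcal O$ be the open set of points of $\partial M$ near which $V=|\partial M|$. By Lemma \ref{ae} and the constancy theorem, it meets some component $\Gamma$ of $\partial M$. Suppose it does not contain $\Gamma\setminus P$. Then there is a disk $D\subset\mathcal O$ with a point $p\in\partial D\setminus(\mathcal O\cup P)$.

Every tangent cone at $p$ has a horizontal wing, so $p$ is flat by Proposition \ref{cones}. Since $p\notin\mathcal O$, we have $E(r)>0$ for all $r$. Take the limit $(\sigma,v,G,\omega)$ along scales $r_k$ given by Lemma \ref{doubling}. Over $D$, the measure $\xi_1$ is at least half the projection of the restriction of $\|V\|$ to $\{h>0\}$. By \eqref{xi}, the normalized measures $|\xi_1|/E(r_k)$ tend to zero locally in $D_{3/2}$. So all four limit measures vanish on a half-disk, contradicting Lemma \ref{weiss}.

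Thus $V-|\Gamma|$ is a stationary integral varifold. Since $\Theta\le1$, the bound \eqref{ratio} shows that its support misses $\Gamma$. As $S$ is connected, $V=|\Gamma|$.
\end{proof}

\section{The Compactness Theorem}

By Lemma \ref{ricci} and Proposition \ref{necks}, and because $\partial M$ is connected in that setting \cite[Proposition 2.8]{FL}, Theorem \ref{main} is a special case of the following result.

\begin{theorem}\label{maingen}
Let $M^3$ be compact with strictly mean convex boundary. Then the conclusion of Theorem \ref{main} holds for every sequence in $\cS(g,\Lambda)$, with at most $N(M,g,\Lambda)$ exceptional points in {\rm(a)}, and with $S$ a component of $\partial M$ in {\rm(b)}.
\end{theorem}

\begin{proof}
Let $V$ and $S$ be as in section 4. Let $Z$ be the closure of the set of interior points of multiplicity at least two.

Suppose $p\in S\cap\partial M$ has $\Theta(p)>1$. The set of tangent cones at $p$ is connected. So by Proposition \ref{cones} they are either all horizontal or all vertical, and Proposition \ref{flat} excludes the first case. By Propositions \ref{vertical} and \ref{full}, $S$ is a smooth free boundary minimal surface near $p$, with multiplicity $2\Theta(p)\ge3$. In particular $p\in Z$.

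If $p\in Z\cap\partial M$ has $\Theta(p)\le1$, then Proposition \ref{full} shows that $S$ is a smooth free boundary minimal surface near $p$, with multiplicity two. In the interior the multiplicity is locally constant. Therefore $Z$ is open and closed in the connected set $S$. If $Z=S$, we obtain (a) with $m\ge2$.

Suppose $Z$ is empty. Then the interior multiplicity is one, so the interior convergence is smooth by Allard's theorem. Also $\Theta\le1$ on $\partial M$. If $\|V\|(\partial M)>0$, Theorem \ref{uc} gives (b). Otherwise $S\cap\partial M$ has zero area by \eqref{ratio}. At each of its points, Proposition \ref{cones} leaves two cases: either $\Theta=\frac12$ and $S$ is smooth there, or $\Theta=1$ and every tangent cone is a wedge. This is (c).

Finally, if the limit is a smooth free boundary minimal surface of multiplicity one, the convergence is smooth up to the boundary by \cite{Allard, GJ}.
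\end{proof}

\begin{corollary}
There is a universal constant $C$ such that every compact properly embedded free boundary minimal surface of genus zero in $B^3$ satisfies $\|A^\Sigma\|(x)\le C/(1-|x|)$. A varifold limit of such surfaces which gives positive mass to the unit sphere is the unit sphere with multiplicity one.
\end{corollary}

\end{document}
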